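\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fH}{\mathfrak H}
\newcommand{\dom}{\mathcal O}
\newcommand{\Bes}{B^\alpha_{\tau,\tau}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\allowdisplaybreaks

\begin{document}

\title{A Short Proof of Spatial Besov Regularity for\\
Stochastic Partial Differential Equations\\ on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cioica, Dahlke, Kinzel, Lindner,
Raasch, Ritter and Schilling on the regularity of linear parabolic stochastic
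equations in the Besov scale $\Bes(\dom)$, $1/\tau=\alpha/d+1/p$, on a bounded
Lipschitz domain $\dom\subset\Rd$. The passage from weighted Sobolev regularity
to Besov regularity is reduced to H\"older's inequality on boundary layers and a
geometric series. It works directly from the definitions of the two spaces,
without wavelets, extension operators or interpolation.
\end{abstract}

\noindent\textbf{Keywords:} stochastic partial differential equation, Besov
space, Lipschitz domain, weighted Sobolev space, modulus of smoothness

\section{Introduction}

This paper is concerned with the spatial smoothness of solutions of stochastic
partial differential equations (SPDEs) on domains with non-smooth boundary. Its
purpose is a short proof of the main theorem of \textsc{Cioica} et al.\
\cite{CDK}. As there, the starting point is the weighted Sobolev theory of
\textsc{Kim} \cite{Kim08,Kim14}. What we simplify is the derivation of Besov
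regularity from that theory.

We fix $T\in(0,\infty)$, a bounded Lipschitz domain $\dom\subset\Rd$, $d\geq2$,
and a complete probability space $(\Omega,\mathcal F,\mathbb P)$ with a normal
filtration $(\mathcal F_t)$, carrying independent real
$(\mathcal F_t)$-Brownian motions $w^1,w^2,\ldots$. Given a symmetric, positive
definite matrix $(a^{ij})$, we study
\begin{equation}\label{eq}
du=\sum_{i,j=1}^d a^{ij}u_{x_ix_j}\,dt+\sum_{k=1}^\infty g^k\,dw^k_t,
\qquad u(0,\cdot)=u_0,
\end{equation}
on $[0,T]\times\dom$. Solutions are sought in the classes
$\fH^\gamma_{p,\theta}(\dom,T)$ of Section~\ref{secSPDE}. Here $\gamma$ counts
derivatives, and $\theta$ fixes the rate of decay at the boundary through the
exponent
\begin{equation}\label{nu}
\nu=1+\frac{d-\theta}{p}.
\end{equation}

The interest in the spaces $\Bes(\dom)$, $1/\tau=\alpha/d+1/p$, comes from
nonlinear approximation. Their elements can be approximated in $L_p(\dom)$ by
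$N$ suitably chosen wavelets with an error of order $N^{-\alpha/d}$, whereas
uniform refinement needs $\alpha$ derivatives in $L_p$ for this rate, see
\textsc{DeVore} \cite{DeV}. Write $\Omega_T=\Omega\times[0,T]$. The theorem in
question, \cite[Theorem~15]{CDK}, reads as follows. Let $p\in[2,\infty)$ and
$\gamma\in\N$, and let $\theta$ be in the range of Kim's solvability theorem. If
the solution $u\in\fH^\gamma_{p,\theta}(\dom,T)$ lies in
$L_p(\Omega_T;B^s_{p,p}(\dom))$ for some $s\in(0,\gamma\wedge\nu]$, then for
$0<\alpha<\gamma\wedge\frac{sd}{d-1}$ and $1/\tau=\alpha/d+1/p$ it lies in
$L_\tau(\Omega_T;\Bes(\dom))$, and
\begin{equation}\label{old}
\|u\|_{L_\tau(\Omega_T;\Bes(\dom))}\leq C\Big(
\|g\|_{\HH^{\gamma-1}_{p,\theta}(\dom,T;\ell_2)}
+\|u_0\|_{U^\gamma_{p,\theta}(\dom)}
+\|u\|_{L_p(\Omega_T;B^s_{p,p}(\dom))}\Big).
\end{equation}

Our argument rests on the fact that the weighted Sobolev norm is \emph{defined}
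by cutting a function into pieces, each living in a layer at distance about $r$
from $\partial\dom$. Such a layer has volume $O(r)$. A finite difference of the
piece lives on a fixed number of translates of the layer, so its support has
volume $O(r)$ too, whatever the step. H\"older's inequality therefore gains the
factor $r^{1/\tau-1/p}=r^{\alpha/d}$ in passing from $L_p$ to $L_\tau$, and the
Besov quasi-norm of the piece is $O(r^{\nu+\alpha/d-\alpha})$. These bounds form
a convergent geometric series when $\alpha<\nu d/(d-1)$. The case $\tau<1$ needs
no separate treatment: differences are estimated in $L_p$, and the pieces are
added up by bounded overlap.

Let us compare this with earlier work. The proof in \cite{CDK} follows
\textsc{Dahlke, DeVore} \cite{DD}. It extends $u$ to $\Rd$, invokes the wavelet
characterization of $B^s_{p,p}$ and of the quasi-Banach spaces $\Bes$, bounds the
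interior coefficients by local polynomial approximation, and treats the boundary
coefficients separately. The closest later result is due to
\textsc{Cioica, Kim, Lee, Lindner} \cite[Theorem~6.9]{CKLL}, see also
\cite{Cio}. By extending the wavelet argument they proved
\begin{equation}\label{CKLLemb}
H^\gamma_{p,d-\nu p}(\dom)\hookrightarrow\Bes(\dom),\qquad
\frac1\tau=\frac\alpha d+\frac1p,\quad
0<\alpha<\gamma\wedge\frac{\nu d}{d-1},
\end{equation}
for all real $\gamma,\nu>0$. The improvements over \eqref{old} in
Theorem~\ref{main} below are thus already due to them. We do not use
\eqref{CKLLemb} but reprove it. For Kondratiev spaces on polyhedral domains,
related embeddings were obtained by \textsc{Hansen} \cite{Han} and sharpened by
\textsc{Hansen, Scharf, Schneider} \cite{HSS}. The latter localize on Whitney
cubes and use the refined localization spaces of \textsc{Triebel} \cite{Tri},
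together with a characterization of these spaces that again rests on wavelets.
The idea of sorting by the distance to the boundary and then lowering the
integrability by H\"older's inequality comes from \cite{DD}, and localization is
the theme of \cite{Tri,HSS}. Our contribution is to apply both to the finite
differences of whole layers. Then only two textbook estimates are needed,
Lemmas~\ref{bessel} and~\ref{layer}, and we prove both.

The paper is arranged as follows. Section~\ref{secPre} contains the definitions
and the two lemmas. In Section~\ref{secMain} we state and prove the regularity
theorem and give two examples. The range of $\theta$ that \cite{CDK} quotes from
\cite{Kim08} was later corrected in \cite{Kim14}. Appendix~\ref{appA} shows that
\eqref{old} nevertheless holds on the whole of the original range.
Appendix~\ref{appB} comments on more general equations.

\section{Preliminaries}\label{secPre}

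\subsection{Notation and conventions}

We write $a\wedge b=\min\{a,b\}$, $\|\cdot\|_q=\|\cdot\|_{L_q(\Rd)}$, $|E|$ for
the Lebesgue measure of $E$, and
$\rho(x)=\operatorname{dist}(x,\partial\dom)$. That $\dom$ is Lipschitz means
that, near each of its points and in suitable orthonormal coordinates,
$\partial\dom$ is the graph of a Lipschitz function. The set $\Omega_T$ carries
the predictable $\sigma$-algebra and the measure $\mathbb P\otimes dt$. For a
quasi-normed space $X$, the elements of $L_q(\Omega_T;X)$ are strongly
measurable. Constants $C$ may vary from one occurrence to the next.

\subsection{Besov spaces and finite differences}

For $f:\Rd\to\R$, $h\in\Rd$ and $m\in\N$ put
\[
\Delta^m_hf(x)=\sum_{j=0}^m(-1)^{m-j}\binom mj f(x+jh).
\]
We use the same definition of Besov spaces as \cite{CDK}.

\begin{definition}\label{defBesov}
Let $\alpha,\tau\in(0,\infty)$ and fix an integer $m>\alpha$. For
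$f\in L_\tau(\dom)$ let
\[
\omega^m(t,f)_\tau=\sup_{|h|<t}\|\Delta^m_hf\|_{L_\tau(\dom(h))},\qquad
\dom(h)=\{x: x,x+h,\ldots,x+mh\in\dom\}.
\]
The space $\Bes(\dom)$ consists of those $f$ for which
\[
\|f\|_{\Bes(\dom)}=\|f\|_{L_\tau(\dom)}
+\Big(\int_0^\infty t^{-\alpha\tau}\,\omega^m(t,f)_\tau^\tau\,
\frac{dt}t\Big)^{1/\tau}<\infty .
\]
\end{definition}

The proofs in Section~\ref{secMain} work for each choice of $m>\alpha$. For
$p\in(1,\infty)$ and $\gamma\in\R$, let $H^\gamma_p$ be the Bessel potential
space on $\Rd$, with norm
$\|v\|_{H^\gamma_p}=\|(1-\Delta)^{\gamma/2}v\|_p$. The following estimate is
classical, cf.\ \textsc{Stein} \cite[Chapter~V]{Ste}.

\begin{lem}\label{bessel}
Let $m\in\N$ and $0<\sigma<\gamma\wedge m$. For $v\in H^\gamma_p$ and $h\in\Rd$,
\[
\|v\|_p\leq\|v\|_{H^\gamma_p},\qquad
\|\Delta^m_hv\|_p\leq C\,(1\wedge|h|)^\sigma\,\|v\|_{H^\gamma_p}.
\]
\end{lem}

\begin{proof}
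Let $\Phi_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ and
\[
G=\frac1{\Gamma(\gamma/2)}\int_0^\infty t^{\gamma/2-1}e^{-t}\,\Phi_t\,dt .
\]
Then $\|G\|_1=1$, and $G$ has Fourier transform $(1+|\xi|^2)^{-\gamma/2}$, so
that $v=G*(1-\Delta)^{\gamma/2}v$. The derivatives of $\Phi_1$ are integrable,
whence $\|\Delta^m_h\Phi_1\|_1\leq C(1\wedge|h|^m)\leq C|h|^\sigma$. By scaling,
$\|\Delta^m_h\Phi_t\|_1\leq C|h|^\sigma t^{-\sigma/2}$. As $\sigma<\gamma$,
integration in $t$ gives $\|\Delta^m_hG\|_1\leq C|h|^\sigma$. Also
$\|\Delta^m_hG\|_1\leq2^m$. Both claims now follow from Young's inequality.
\end{proof}

\subsection{Weighted Sobolev spaces and SPDEs on Lipschitz domains}
\label{secSPDE}

Fix $c>1$ and $k_0>0$. For $n\in\Z$ put
\[
r_n=c^{-n},\qquad \dom_n=\{x\in\dom: c^{-k_0}r_n<\rho(x)<c^{k_0}r_n\}.
\]
Fix non-negative functions $\zeta_n\in C_0^\infty(\dom_n)$ with
$\sum_n\zeta_n=1$ on $\dom$ and $|D^\mu\zeta_n|\leq C_\mu r_n^{-|\mu|}$ for all
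multi-indices $\mu$. Since $\dom$ is bounded, there is an $n_0$ such that
$\dom_n=\emptyset$ for $n<n_0$. Each point belongs to at most $2k_0+1$ of the
layers $\dom_n$.

\begin{lem}\label{layer}
We have $|\dom_n|\leq Cr_n$ for all $n$.
\end{lem}

\begin{proof}
By compactness, $\partial\dom$ is covered by finitely many graphs
$\{y_d=\phi(y')\}$ of Lipschitz functions $\phi:\R^{d-1}\to\R$, each in its own
coordinates. If $x$ is within distance $r$ of such a graph, then
$|x_d-\phi(x')|\leq(1+\operatorname{Lip}\phi)\,r$. For $x\in\dom$ the variable
$x'$ stays in a bounded set, so Fubini's theorem gives
$|\{x\in\dom:\rho(x)<r\}|\leq Cr$.
\end{proof}

The next definition is that of \textsc{Lototsky} \cite{Lot} and \cite{CDK}, with
the summation index $n$ replaced by $-n$.

\begin{definition}\label{defH}
For $p\in(1,\infty)$ and $\gamma,\theta\in\R$, the space
$H^\gamma_{p,\theta}(\dom)$ consists of the distributions $f$ on $\dom$ with
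\[
\|f\|^p_{H^\gamma_{p,\theta}(\dom)}
=\sum_{n\geq n_0}r_n^\theta\,\big\|(\zeta_nf)(r_n\,\cdot\,)\big\|^p_{H^\gamma_p}
<\infty,
\]
where $\zeta_nf$ is extended by zero to $\Rd$. The space
$H^\gamma_{p,\theta}(\dom;\ell_2)$ of sequences $g=(g^k)$ is defined in the same
way from the norm $\|\,|(1-\Delta)^{\gamma/2}g|_{\ell_2}\|_p$.
\end{definition}

For $p\in[2,\infty)$ the corresponding spaces of random functions are
\begin{gather*}
\HH^\gamma_{p,\theta}(\dom,T)=L_p\big(\Omega_T;H^\gamma_{p,\theta}(\dom)\big),
\qquad
\HH^\gamma_{p,\theta}(\dom,T;\ell_2)
=L_p\big(\Omega_T;H^\gamma_{p,\theta}(\dom;\ell_2)\big),\\
U^\gamma_{p,\theta}(\dom)
=L_p\big(\Omega,\mathcal F_0,\mathbb P;H^{\gamma-2/p}_{p,\theta+2-p}(\dom)\big).
\end{gather*}
The class $\fH^\gamma_{p,\theta}(\dom,T)$ consists of the processes
$u\in\HH^\gamma_{p,\theta-p}(\dom,T)$ with
$u(0,\cdot)\in U^\gamma_{p,\theta}(\dom)$ and $du=f\,dt+\sum_kg^k\,dw^k_t$ for
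some $f\in\HH^{\gamma-2}_{p,\theta+p}(\dom,T)$ and
$g\in\HH^{\gamma-1}_{p,\theta}(\dom,T;\ell_2)$. This identity is meant in
integrated form, after testing with any $\varphi\in C_0^\infty(\dom)$. Such a $u$
solves \eqref{eq} if $f=\sum_{i,j}a^{ij}u_{x_ix_j}$ and $u(0,\cdot)=u_0$.

Given $p$ and $\gamma$, we call $\theta$ \emph{admissible} if there is a constant
$C_0$ such that, for all $g\in\HH^{\gamma-1}_{p,\theta}(\dom,T;\ell_2)$ and
$u_0\in U^\gamma_{p,\theta}(\dom)$, equation \eqref{eq} has a unique solution
$u\in\fH^\gamma_{p,\theta}(\dom,T)$, and
\begin{equation}\label{apriori}
\|u\|_{\HH^\gamma_{p,\theta-p}(\dom,T)}\leq C_0\Big(
\|g\|_{\HH^{\gamma-1}_{p,\theta}(\dom,T;\ell_2)}
+\|u_0\|_{U^\gamma_{p,\theta}(\dom)}\Big).
\end{equation}
Admissible parameters are supplied by \textsc{Kim}
\cite[Theorem~2.12 and Remark~2.13]{Kim14}.

\begin{thm}[Kim]\label{kim}
Let $p\in[2,\infty)$ and $\gamma\in\R$. There is a $\kappa_0\in(0,1)$, depending
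on $d$, $p$, $(a^{ij})$ and $\dom$, such that every
$\theta\in(d+p-2-\kappa_0,\,d+p-2+\kappa_0)$ is admissible. The constant $C_0$
depends only on $d$, $p$, $\gamma$, $\theta$, $(a^{ij})$, $T$ and $\dom$.
\end{thm}

\begin{rem}\label{range}
In \cite[Theorem~11]{CDK} this result is quoted from \cite{Kim08} with the
interval $(d-\kappa_0,\,d+p-2+\kappa_0)$, which is longer if $p>2$. Kim has since
shown that the theorem of \cite{Kim08} can fail there, for instance when
$\theta=d=2$ and $p>4$, see \cite[Example~2.17]{Kim14}. We therefore formulate
the regularity theorem without reference to a particular interval.
\end{rem}

\section{Besov regularity for SPDEs}\label{secMain}

We now state and prove the regularity theorem, and then illustrate it.

\begin{thm}\label{main}
Let $p\in[2,\infty)$, $\gamma>0$ and $\theta<d+p$, and define $\nu>0$ by
\eqref{nu}. Let $g\in\HH^{\gamma-1}_{p,\theta}(\dom,T;\ell_2)$ and
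$u_0\in U^\gamma_{p,\theta}(\dom)$, and let $u\in\fH^\gamma_{p,\theta}(\dom,T)$
solve \eqref{eq}. Then
\[
u\in L_p\big(\Omega_T;\Bes(\dom)\big)\subset L_\tau\big(\Omega_T;\Bes(\dom)\big),
\quad\frac1\tau=\frac\alpha d+\frac1p,
\quad\text{for }0<\alpha<\gamma\wedge\frac{\nu d}{d-1}.
\]
If $\theta$ is admissible, then moreover
\begin{equation}\label{new}
\begin{aligned}
T^{-\alpha/d}\|u\|_{L_\tau(\Omega_T;\Bes(\dom))}
&\leq\|u\|_{L_p(\Omega_T;\Bes(\dom))}\\
&\leq C\,C_0\Big(\|g\|_{\HH^{\gamma-1}_{p,\theta}(\dom,T;\ell_2)}
+\|u_0\|_{U^\gamma_{p,\theta}(\dom)}\Big),
\end{aligned}
\end{equation}
with $C$ depending only on $d$, $p$, $\gamma$, $\theta$, $\alpha$ and $\dom$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~15]{CDK}. There the constant $\kappa_0<1$ is defined
by the solvability theorem, so $\theta$ is taken to be admissible, and
$\theta<d+p-1$. Since $s\leq\nu$, our range of $\alpha$ includes the range
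$0<\alpha<\gamma\wedge\frac{sd}{d-1}$, and \eqref{new} implies \eqref{old}. The
hypothesis $u\in L_p(\Omega_T;B^s_{p,p}(\dom))$ is not needed. For those $\theta$
in the longer interval of Remark~\ref{range} which are not admissible, the first
assertion of Theorem~\ref{main} still applies, and \eqref{old} is proved in
Appendix~\ref{appA}.
\end{rem}

The theorem follows from a deterministic embedding, which includes
\eqref{CKLLemb}.

\begin{prop}\label{emb}
Let $p\in(1,\infty)$, $\gamma,\nu>0$ and $0<\tau\leq p$, and put
$\beta=\nu+1/\tau-1/p$. Then
\[
H^\gamma_{p,d-\nu p}(\dom)\hookrightarrow\Bes(\dom)
\qquad\text{for }0<\alpha<\gamma\wedge\beta .
\]
\end{prop}

\begin{proof}
Let $m>\alpha$ be as in Definition~\ref{defBesov}, and choose
$\sigma\in(\alpha,\gamma\wedge m)$. Let
$\|f\|_{H^\gamma_{p,d-\nu p}(\dom)}\leq1$ and $f_n=\zeta_nf$. All constants below
are independent of $f$, $n$ and $h$.

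By Definition~\ref{defH}, the function $v_n=f_n(r_n\,\cdot\,)$ satisfies
$\|v_n\|_{H^\gamma_p}\leq r_n^{\nu-d/p}$. A change of variables and
Lemma~\ref{bessel} give
\[
\|f_n\|_p\leq r_n^\nu,\qquad
\|\Delta^m_hf_n\|_p=r_n^{d/p}\,\|\Delta^m_{h/r_n}v_n\|_p
\leq C\,r_n^\nu\Big(1\wedge\frac{|h|}{r_n}\Big)^\sigma .
\]
Both $f_n$ and $\Delta^m_hf_n$ vanish outside $\bigcup_{j=0}^m(\dom_n-jh)$, a set
of measure at most $Cr_n$ by Lemma~\ref{layer}. Hence H\"older's inequality
yields
\begin{equation}\label{piece}
\|f_n\|_\tau\leq C\,r_n^\beta,\qquad
\|\Delta^m_hf_n\|_\tau\leq C\,r_n^\beta\Big(1\wedge\frac{|h|}{r_n}\Big)^\sigma .
\end{equation}

Extend $f$ by zero, so that $f=\sum_nf_n$ and
$\Delta^m_hf=\sum_n\Delta^m_hf_n$ on $\Rd$. At any given point, each of these
sums has at most $(m+1)(2k_0+1)$ non-zero terms. Therefore
\[
|f|^\tau\leq C\sum_n|f_n|^\tau,\qquad
|\Delta^m_hf|^\tau\leq C\sum_n|\Delta^m_hf_n|^\tau .
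\]
We integrate over $\Rd$, insert \eqref{piece}, and take the supremum over
$|h|<t$. Definition~\ref{defBesov} then gives
\[
\|f\|^\tau_{\Bes(\dom)}
\leq C\sum_{n\geq n_0}r_n^{\beta\tau}
\bigg(1+\int_0^\infty t^{-\alpha\tau}\Big(1\wedge\frac t{r_n}\Big)^{\sigma\tau}
\frac{dt}t\bigg).
\]
Because $0<\alpha<\sigma$, the integral equals
$\big(\frac1{(\sigma-\alpha)\tau}+\frac1{\alpha\tau}\big)r_n^{-\alpha\tau}$.
Because $\alpha<\beta$, the resulting geometric series
$\sum_{n\geq n_0}r_n^{\beta\tau}$ and $\sum_{n\geq n_0}r_n^{(\beta-\alpha)\tau}$
converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\theta-p=d-\nu p$, so
$u\in L_p(\Omega_T;H^\gamma_{p,d-\nu p}(\dom))$. As $1/\tau-1/p=\alpha/d$, the
condition $\alpha<\beta$ of Proposition~\ref{emb} is the same as
$\alpha<\nu d/(d-1)$. A bounded linear embedding preserves strong measurability,
and thus
\[
\|u\|_{L_p(\Omega_T;\Bes(\dom))}\leq C\,\|u\|_{\HH^\gamma_{p,\theta-p}(\dom,T)}
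<\infty.
\]
H\"older's inequality on $\Omega_T$, which has measure $T$, gives the inclusion
and the first inequality in \eqref{new}. For admissible $\theta$, the second
follows from \eqref{apriori}.
\end{proof}

Both of the following examples concern the case $p=2$.

\begin{ex}\label{ex1}
Let $d=p=\gamma=\theta=2$, as in the examples of \cite{CDK}. Then $\theta$ is
admissible by Theorem~\ref{kim}, and $\nu=1$. For
$g\in\HH^1_{2,2}(\dom,T;\ell_2)$ and $u_0\in U^2_{2,2}(\dom)$, the solution
belongs to $L_2(\Omega_T;\Bes(\dom))$ for all $\alpha\in(0,2)$ and
$\tau=2/(\alpha+1)$. Proposition~\ref{emb} gives the same conclusion on the whole
region $0<\tau\leq2$, $0<\alpha<2\wedge(1/2+1/\tau)$. This includes the shaded
region in \cite[Figure~2]{CDK}, which is reached there by interpolation.
\end{ex}

\begin{ex}
The proof of Proposition~\ref{emb} uses the Lipschitz property only through
Lemma~\ref{layer}. Suppose instead that $\dom$ is a bounded domain with
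$|\dom_n|\leq Cr_n^{d-D}$ for some $D\in[d-1,d)$. The same proof works with
$\beta=\nu+(d-D)(1/\tau-1/p)$, and Theorem~\ref{main} holds for
$0<\alpha<\gamma\wedge\nu d/D$.

For the von Koch snowflake one can take $D=\log4/\log3$, since its boundary is
covered by $O(4^n)$ discs of radius $3^{-n}$. In \cite{Kim14},
Theorem~\ref{kim} is proved for all bounded domains on which Hardy's inequality
$\|\varphi/\rho\|_{L_2(\dom)}\leq C\|\nabla\varphi\|_{L_2(\dom)}$,
$\varphi\in C_0^\infty(\dom)$, holds. By \textsc{Ancona} \cite{Anc}, this includes
the bounded, simply connected plane domains. With data as in Example~\ref{ex1},
the solution on the snowflake therefore lies in $L_2(\Omega_T;\Bes(\dom))$ for
$0<\alpha<\log_23$ and $\tau=2/(\alpha+1)$.
\end{ex}

\appendix

\section{The estimate for non-admissible weights}\label{appA}

This appendix is not used in Section~\ref{secMain}. It shows that \eqref{old}
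does not depend on the part of \cite{Kim08} that had to be corrected. We replace
\eqref{apriori} by the following two known facts.

\smallskip
\noindent\textbf{(I)} \emph{Interior estimate} (\cite[Lemma~3.2]{Kim14}). Let
$p\in[2,\infty)$ and let $l,\vartheta\in\R$ be arbitrary. If
$u\in\fH^{l-1}_{p,\vartheta}(\dom,T)$ solves \eqref{eq} with
$g\in\HH^{l-1}_{p,\vartheta}(\dom,T;\ell_2)$ and
$u_0\in U^l_{p,\vartheta}(\dom)$, then
\[
\|u\|_{\HH^l_{p,\vartheta-p}(\dom,T)}\leq C\Big(
\|u\|_{\HH^{l-1}_{p,\vartheta-p}(\dom,T)}
+\|g\|_{\HH^{l-1}_{p,\vartheta}(\dom,T;\ell_2)}
+\|u_0\|_{U^l_{p,\vartheta}(\dom)}\Big).
\]

\noindent\textbf{(II)} \emph{Hardy's inequality} (\textsc{Grisvard}
\cite[Theorem~1.4.4.4]{Gri}). Let $\eta>0$ be such that neither $\eta$ nor
$\eta-1/p$ is an integer. If $f$ lies in the closure of $C_0^\infty(\dom)$ in
$B^\eta_{p,p}(\dom)$, then
$\|\rho^{-\eta}f\|_{L_p(\dom)}\leq C\|f\|_{B^\eta_{p,p}(\dom)}$. Here we use that
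$B^\eta_{p,p}(\dom)$ is the Sobolev--Slobodeckij space $W^\eta_p(\dom)$, see
\textsc{Dispa} \cite{Dis}.

\begin{thm}
Let $p,\gamma,\theta,g,u_0$ and $u$ be as in Theorem~\ref{main}, with
$\gamma\in\N$ and $\theta$ not necessarily admissible. If
$u\in L_p(\Omega_T;B^s_{p,p}(\dom))$ for some $s\in(0,\gamma\wedge\nu]$, then
\eqref{old} holds for $0<\alpha<\gamma\wedge\frac{sd}{d-1}$ and
$1/\tau=\alpha/d+1/p$. The constant depends only on
$d,p,\gamma,\theta,\alpha,s,(a^{ij}),T$ and $\dom$.
\end{thm}

\begin{proof}
Choose $\eta\in(\alpha\frac{d-1}d,s)$ as in (II), and put
$\vartheta=d+p-\eta p>\theta$. By Definition~\ref{defH} and the first inequality
of Lemma~\ref{bessel}, whose proof also applies to $\ell_2$-valued functions, the
weighted spaces grow when the smoothness is lowered or the weight parameter is
raised. So we may apply (I) with $l=\gamma,\gamma-1,\ldots,1$. Together with
Proposition~\ref{emb}, used with $\eta$ in place of $\nu$, this gives
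\begin{align*}
\|u\|_{L_\tau(\Omega_T;\Bes(\dom))}
&\leq C\|u\|_{\HH^\gamma_{p,d-\eta p}(\dom,T)}\\
&\leq C\Big(\|u\|_{\HH^0_{p,d-\eta p}(\dom,T)}
+\|g\|_{\HH^{\gamma-1}_{p,\theta}(\dom,T;\ell_2)}
+\|u_0\|_{U^\gamma_{p,\theta}(\dom)}\Big).
\end{align*}
The space $C_0^\infty(\dom)$ is dense in $H^\gamma_{p,d-\nu p}(\dom)$, see
\cite{Lot} or \cite[Lemma~2.1]{Kim14}. The latter space embeds into
$B^\eta_{p,p}(\dom)$ by Proposition~\ref{emb} with $\tau=p$, because
$\eta<\gamma\wedge\nu$. Hence (II) applies to $f=u(\omega,t,\cdot)$ for almost
all $(\omega,t)$, and
\[
\|f\|_{H^0_{p,d-\eta p}(\dom)}\leq C\|\rho^{-\eta}f\|_{L_p(\dom)}
\leq C\|f\|_{B^\eta_{p,p}(\dom)}\leq C\|f\|_{B^s_{p,p}(\dom)} .
\]
The first step holds since $\sum_n\zeta_n^p\leq1$ and $\rho$ is comparable to
$r_n$ on $\dom_n$. Taking $L_p(\Omega_T)$-norms completes the proof.
\end{proof}

\section{General linear equations}\label{appB}

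The proof of Theorem~\ref{main} uses the equation only through \eqref{apriori}.
It therefore also covers equations with random, variable coefficients,
\[
du=\Big(\sum_{i,j}a^{ij}u_{x_ix_j}+\sum_ib^iu_{x_i}+b^0u+f\Big)dt
+\sum_k\Big(\sum_i\sigma^{ik}u_{x_i}+\sigma^{0k}u+g^k\Big)dw^k_t,
\]
as in \cite[Appendix~B]{CDK}. Every solution in $\fH^\gamma_{p,\theta}(\dom,T)$,
with $\gamma>0$ and $\theta<d+p$, has the regularity stated in
Theorem~\ref{main}. Whenever \eqref{apriori} holds with the additional term
$\|f\|_{\HH^{\gamma-2}_{p,\theta+p}(\dom,T)}$ in the bracket, so does
\eqref{new}. Sufficient conditions on the coefficients are given in
\cite[Assumption~2.10 and Theorem~2.12]{Kim14}.

\begin{thebibliography}{99}

\bibitem{Anc} A.~Ancona, On strong barriers and an inequality of Hardy for
domains in $\R^n$, \emph{J. London Math. Soc.} (2) \textbf{34} (1986), 274--290.

\bibitem{Cio} P.~A.~Cioica, \emph{Besov Regularity of Stochastic Partial
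Differential Equations on Bounded Lipschitz Domains}, Dissertation,
Philipps-Universit\"at Marburg, 2014.

\bibitem{CDK} P.~A.~Cioica, S.~Dahlke, S.~Kinzel, F.~Lindner, T.~Raasch,
K.~Ritter, R.~L.~Schilling, Spatial Besov regularity for stochastic partial
differential equations on Lipschitz domains, \emph{Studia Math.} \textbf{207}
(2011), 197--234. Statements and numbering refer to arXiv:1011.1814 (November
2010).

\bibitem{CKLL} P.~A.~Cioica, K.-H.~Kim, K.~Lee, F.~Lindner, On the
$L_q(L_p)$-regularity and Besov smoothness of stochastic parabolic equations on
bounded Lipschitz domains, \emph{Electron. J. Probab.} \textbf{18} (2013),
no.~82. Numbering as in arXiv:1301.1180.

\bibitem{DD} S.~Dahlke, R.~A.~DeVore, Besov regularity for elliptic boundary
value problems, \emph{Comm. Partial Differential Equations} \textbf{22} (1997),
1--16.

\bibitem{DeV} R.~A.~DeVore, Nonlinear approximation, \emph{Acta Numer.}
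\textbf{7} (1998), 51--150.

\bibitem{Dis} S.~Dispa, Intrinsic characterizations of Besov spaces on Lipschitz
domains, \emph{Math. Nachr.} \textbf{260} (2003), 21--33.

\bibitem{Gri} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains},
Pitman, Boston, 1985.

\bibitem{Han} M.~Hansen, Nonlinear approximation rates and Besov regularity for
elliptic PDEs on polyhedral domains, \emph{Found. Comput. Math.} \textbf{15}
(2015), 561--589.

\bibitem{HSS} M.~Hansen, B.~Scharf, C.~Schneider, Relations between Kondratiev
spaces and refined localization Triebel--Lizorkin spaces, arXiv:2404.17359
(2024).

\bibitem{Kim08} K.-H.~Kim, An $L_p$-theory of SPDEs on Lipschitz domains,
\emph{Potential Anal.} \textbf{29} (2008), 303--326.

\bibitem{Kim14} K.-H.~Kim, A weighted Sobolev space theory of parabolic
stochastic PDEs on non-smooth domains, \emph{J. Theoret. Probab.} \textbf{27}
(2014), 107--136. Numbering as in arXiv:1109.4727.

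\bibitem{Lot} S.~V.~Lototsky, Sobolev spaces with weights in domains and
boundary value problems for degenerate elliptic equations, \emph{Methods Appl.
Anal.} \textbf{7} (2000), 195--204.

\bibitem{Ste} E.~M.~Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tri} H.~Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser,
Basel, 2006.

\end{thebibliography}

\end{document}
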